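\documentclass{lmcs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\keywords{type theory, equality checking, completeness, strengthening}

\newcommand{\sym}[1]{\mathsf{#1}}
\newcommand{\ty}{\sym{ty}}
\newcommand{\tm}{\sym{tm}}
\newcommand{\data}{\sym{data}}
\newcommand{\goal}{\sym{goal}}
\newcommand{\ok}{\mathrm{ok}\;}
\newcommand{\nil}{\sym{nil}}
\newcommand{\walk}{\sym{walk}}
\newcommand{\run}{\sym{run}}
\newcommand{\ctx}{\sym{ctx}}
\newcommand{\match}{\sym{match}}
\newcommand{\isType}[1]{#1\;\mathsf{type}}
\newcommand{\itm}[1]{\langle #1\rangle}
\newcommand{\itemof}{\mathrm{it}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cmpN}{\sim_{\mathrm{n}}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\of}{{:}}

\title[Completeness of extensible equality checking]{Completeness of extensible equality checking\texorpdfstring{\\}{} for dependent type theories}
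\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bauer and Petković Komel gave a sound, user-extensible equality checking algorithm for arbitrary standard type theories, and left its completeness open.
  We determine exactly for which finite theories it can be made complete when auxiliary symbols are allowed.
  They are the theories that satisfy strengthening, whether or not their equality is decidable.
  The algorithm can be made a decision procedure if, and only if, the theory satisfies strengthening and has decidable equality.
  We assume nothing about the form of the equations, and we use no normalization, confluence or injectivity.
  The algorithm is unchanged and receives only finitely many extensionality rules.
  We also show that the result cannot be improved in three respects: auxiliary symbols are needed, backtracking is needed, and completeness cannot in general extend to the auxiliary judgements.
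  The last obstruction is algebraic, and applies to universe levels, to groups, and to booleans with the $\eta$-rule.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A proof assistant whose users define their own type theories must also let them extend its equality checker.
Bauer and Petković Komel~\cite{BPK} designed such a checker for the standard type theories of~\cite{HB}, and implemented it in Andromeda~2.
The user supplies computation rules, extensionality rules and a choice of principal arguments, and the resulting algorithm is always sound.
Whether it is \emph{complete}, that is, whether it accepts every derivable equation, was left open.
Its authors point to undecidable theories as the reason why there can be no unconditional result, and ask for general sufficient conditions~\cite[\S1, \S4.2]{BPK}.

The usual completeness proofs start from a particular set of rules and establish normalization or confluence for it.
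We ask instead for which theories there is \emph{any} finite set of rules that makes the algorithm complete.
We pose the question on the following terms.
\begin{enumerate}
\item The theory is any standard type theory with finitely many rules. It may have binding symbols, equational premises and arbitrary equations.
\item The algorithm is that of~\cite{BPK}, and the rules must pass its syntactic criteria. Its clauses are run as proof search, which is one of the two readings proposed in~\cite[\S4.2]{BPK}.
\item The theory may be placed inside a larger finite one, as in a logical framework, so long as its derivable judgements stay the same.
\item Completeness is required for the equations of the original theory.
\end{enumerate}
On these terms the question has an exact answer.
Undecidability only prevents termination.
The sole obstruction to completeness is failure of \emph{strengthening}, the principle that unused hypotheses may be discarded.

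\subsection*{Contributions}

We prove that the algorithm can be made \emph{complete} for a finite standard type theory if, and only if, the theory satisfies strengthening, and that it can be made a \emph{decision procedure} if, and only if, the theory is in addition decidable (Theorem~\ref{thm:main}).
The necessity of the conditions is easy.
For sufficiency we observe that extensionality rules can serve as clauses of a logic program (Section~\ref{sec:completion}), after which three difficulties remain.
Patterns cannot look under abstractions, nor tell free variables from bound ones.
The algorithm never sees the context, so a suitable one must be rebuilt from the equation.
Finally, taking apart a dependently typed term makes the algorithm verify a conversion, so the checker calls itself on expressions that may be larger than its input.
The meta-theorems of Section~\ref{sec:more-meta} deal with the last two.

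We then show that the terms above are \emph{forced} (Section~\ref{sec:limits}).
One commutative operation already requires both auxiliary symbols and backtracking.
Moreover, if a checker whose patterns inspect only principal arguments is complete for \emph{all} equations of a theory, then no non-trivial closed type of that theory has a Taylor operation (Theorem~\ref{thm:taylor}).

Ours is a theorem about what the algorithm can express.
It does not prove any theory decidable, and the rules it produces are not meant to be efficient.
Section~\ref{sec:examples} lists some theories that it covers, and some that it excludes.

\section{Standard type theories}
\label{sec:standard}

We recall what we need of the formalism, and refer to~\cite[\S2]{BPK} and~\cite{HB} for the full definitions.

\subsection{Judgements and rules}
\label{sec:judgements}

The judgement forms are $\isType{A}$, $t : A$, $A \equiv B$ and $s \equiv t : A$.
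The first two are the \emph{object} judgements, and we call the last two \emph{equations}.
A judgement may be abstracted, as in $\{x \of A\}\,\JJ$.
A \emph{boundary}~$\BB$ is a judgement whose head has been replaced by~$\Box$, and $\BB[e]$ is the result of filling it with~$e$.
The head of an equation is a dummy~$\star$.

A rule $\Xi \Longrightarrow \JJ$ has a list of premises $\Xi = (M_1 \of \BB_1, \ldots, M_n \of \BB_n)$, labeled by metavariables.
An instantiation $I$ of~$\Xi$ acts on expressions by~$I_*$.
It is \emph{derivable} over~$\Gamma$ when $\Gamma \vdash (I_*\BB_i)[I(M_i)]$ for all~$i$.
In a \emph{standard} type theory the premises and the conclusion boundary of each rule are well formed, each symbol~$S$ has exactly one rule
\[
  \Xi_S \Longrightarrow b_S[S(\widehat{M})],
\]
in which $S$ is applied generically to its premises, and all other specific rules conclude equations.
The theory is \emph{finite} if it has finitely many specific rules.

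Derivations are built from instances of specific rules, congruence rules, and the structural rules for variables, metavariables, abstraction, boundaries, reflexivity, symmetry, transitivity and conversion.
Two details of~\cite[\S2.6]{BPK} will matter.
An instance of a specific rule has the boundary of its conclusion as an extra premise.
The congruence rule for~$S$ has among its premises the derivability of both instantiations and, for a term symbol, the equality of the two result types.

Except in rules, the metavariable context is always empty.
An equation is \emph{well formed in~$\Gamma$} if $\Gamma$ is well formed and derives its boundary.

\begin{defi}
  A theory is \emph{decidable} if there is an algorithm which, given $\Gamma$ and an equation~$Q$ well formed in~$\Gamma$, decides whether $\Gamma \vdash Q$.
  It \emph{satisfies strengthening} if $\Gamma, a \of A \vdash \JJ$ implies $\Gamma \vdash \JJ$ whenever $\Gamma, a \of A$ is well formed and $a$ does not occur in~$\JJ$.
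\end{defi}

\subsection{A review of meta-theorems}

The following hold in well-formed contexts of any standard type theory~\cite[\S2.8, \S2.9]{BPK}.
The \emph{natural type} $\tau(t)$ of a variable is its declared type, and that of $S(\vec e)$ is the result type of~$S$ instantiated with~$\vec e$.
\begin{itemize}
\item[(F1)] Renaming, weakening and substitution are admissible, and substitution of equal terms gives equal results.
\item[(F2)] Derivable instantiations preserve derivable judgements and boundaries. If two derivable instantiations are judgementally equal at all object premises, then they take a derivable type or term to equal results.
\item[(F3)] The boundary of a derivable judgement is derivable.
\item[(F4)] Abstractions can be inverted. If $S(\vec e)$ is a derivable type or term, then $\vec e$ is a derivable instantiation of~$\Xi_S$. If $t : A$, then $t : \tau(t)$ and $\tau(t) \equiv A$, so any two types of a term are equal.
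\end{itemize}

\subsection{The equality checking algorithm}
\label{sec:algorithm}

A \emph{pattern} is built from symbols and generically applied metavariables.
It contains no free variables, mentions no metavariable twice, and has no symbol under an abstraction.
A \emph{computation rule} is a derivable equality rule whose left-hand side is a pattern.
An \emph{extensionality rule} is a derivable rule
\[
  \Xi,\ s \of (\Box : P),\ t \of (\Box : P),\ \Phi \Longrightarrow s \equiv t : P
\]
in which $P$ is a type pattern and $\Phi$ consists of equational premises.
In both cases the pattern must contain all object metavariables of the rule, other than $s$ and~$t$, and be \emph{natural for variables}: each of them occurs at precisely its declared boundary.
These are the syntactic criteria of~\cite[\S3.2]{BPK}.
A \emph{checker} over a theory consists of a family of computation rules, a family of extensionality rules, and a set of \emph{principal} arguments for each symbol.

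Normalization leaves variables and dummies alone, and passes under abstractions.
To normalize $S(\vec e)$ one first normalizes the principal arguments.
If no computation rule matches the outcome, it is the result.
Otherwise one picks a matching rule, checks its equational premises, and normalizes the instantiated right-hand side.
Equations are checked by relations $\sim$ and $\cmpN$, defined inductively together with normalization~\cite[\S3.3, \S3.4]{BPK}:
\begin{itemize}
\item[(A1)] Abstractions are compared by opening them with a fresh variable.
\item[(A2)] $A \sim B$ holds if $A$ and $B$ normalize to types $A'$ and $B'$ with $A' \cmpN B'$.
\item[(A3)] $s \sim t : A$ holds if $A$ normalizes to $A'$ and either (a)~some extensionality rule matches~$A'$ and all its instantiated equational premises hold for~$\sim$, or (b)~none matches, and $s$ and $t$ normalize to terms $s'$ and $t'$ with $s' \cmpN t'$.
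\item[(A4)] $a \cmpN a$ holds for a variable~$a$, and $S(\vec e) \cmpN S(\vec e\,')$ holds if the principal object arguments are related by~$\cmpN$ and the other object arguments by~$\sim$, at the boundaries determined by~$\vec e$.
\end{itemize}
An equation is \emph{accepted} if these clauses derive it.
The \emph{search} for it tries the matching rules in turn, depth first.
By the soundness theorem~\cite[\S3.5]{BPK}, a well-formed equation that is accepted is derivable, and a well-formed expression is equal to any result of normalizing it.
The induction which proves this also shows that all goals in the accepting derivation are well formed.

\subsection{More meta-theorems}
\label{sec:more-meta}

Throughout this subsection $T$ is a standard type theory.

\begin{lem}
  \label{lem:change}
  If $\Gamma' \vdash a : \Gamma(a)$ for every variable $a$ of~$\Gamma$, then $\Gamma \vdash \JJ$ implies $\Gamma' \vdash \JJ$.
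\end{lem}

\begin{proof}
  By induction on the derivation. At an abstraction, rename the fresh variable if necessary and weaken the assumption.
\end{proof}

Both strengthening and decidability reduce to statements about well-formed equations.

\begin{lem}
  \label{lem:reduce}
  \leavevmode
  \begin{enumerate}
  \item Suppose that, whenever $\Gamma'$ is a well-formed context containing all declarations of~$\Gamma$, every equation which is well formed in~$\Gamma$ and derivable in~$\Gamma'$ is derivable in~$\Gamma$. Then $T$ satisfies strengthening.
  \item If $T$ is finite and decidable, then one can decide whether a context is well formed, and whether a well-formed context derives a given judgement.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\Gamma$ be well formed and $\Gamma \vdash \BB$. By (F4), $\Gamma \vdash \BB[e]$ is equivalent to the following.
  If $e$ is an abstraction, its body fills the body of~$\BB$ in the extended context.
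  If $e$ is a dummy, the equation $\BB[\star]$ is derivable.
  If $e = S(\vec e)$, each argument in turn fills the corresponding instantiated premise of~$S$.
  In addition, if $\BB$ is $\Box : A$, so that $e$ is a variable or an application, then $\Gamma \vdash \tau(e) \equiv A$.

  By (F2), each boundary and equation in this list is well formed as soon as the conditions before it hold.
  So recursion on the size of~$e$ reduces $\Gamma \vdash \BB[e]$ to a finite sequence of equations, each well formed if the earlier ones are derivable.
  Well-formedness of a boundary or a context reduces to such a sequence too, by going through it from left to right.
  Together with (F3) this proves~(2).

  For (1), suppose $\Gamma, a \of A \vdash \JJ$ where $a$ does not occur in~$\JJ$.
  The sequences for~$\JJ$ and its boundary consist of the same equations whether we start from $\Gamma$ or from $\Gamma, a \of A$.
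  They are posed in contexts $\Gamma, \Delta$ and $\Gamma, a \of A, \Delta$ respectively, and are derivable in the latter.
  The hypothesis transfers them to the former, one after another.
\end{proof}

The next lemma lets us replace a context, which the algorithm cannot see, by one made of types that it can see.

\begin{lem}
  \label{lem:reorder}
  Let $T$ satisfy strengthening, let $\Gamma$ be well formed, and let $a_1, \ldots, a_m$ be distinct variables with $\Gamma \vdash a_j : E_j$, where the free variables of~$E_j$ are among $a_1, \ldots, a_{j-1}$.
  Then $\Gamma_m = (a_1 \of E_1, \ldots, a_m \of E_m)$ is well formed, and it derives every judgement that is derivable in~$\Gamma$ and has its free variables among $a_1, \ldots, a_m$.
\end{lem}

\begin{proof}
  For $j = 0, \ldots, m$ we find a well-formed context $\Gamma_j, \Delta_j$ with the same variables and the same derivable judgements as~$\Gamma$.
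  The claim then follows by strengthening away~$\Delta_m$.
  Take $\Delta_0 = \Gamma$.

  Given $\Delta_j$, put $a = a_{j+1}$ and $E = E_{j+1}$, and write $\Delta_j = (\Delta', a \of D, \Delta'')$.
  The context $\Gamma_j, \Delta_j$ derives $\isType{E}$ by (F3) and $D \equiv E$ by (F4).
  Strengthening gives $\Gamma_j \vdash \isType{E}$ and $\Gamma_j, \Delta' \vdash D \equiv E$.
  Hence, for each initial segment $\Psi$ of~$\Delta''$, both of
  \[
    \Gamma_j, \Delta', a \of D, \Psi
    \qquad\text{and}\qquad
    \Gamma_j, a \of E, \Delta', \Psi
  \]
  derive $D \equiv E$ by weakening.
  So they derive each other's declarations, and by Lemma~\ref{lem:change} the same judgements.
  It follows that the second one is well formed, and we may take $\Delta_{j+1} = (\Delta', \Delta'')$.
\end{proof}

We shall need a measure which decreases when we pass from an expression to its natural type, even though the type may be the longer of the two.
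The \emph{components} of a judgement or a boundary are the expressions displayed in it: the types in its abstractions, its head or its two sides, and its type.
Bound variables are opened with fresh ones.

\begin{defi}
  A variable has no \emph{constituents}.
  Those of $S(\vec e)$ are the components of the premises $(I_*\BB_i)[e_i]$ and of the boundary $I_* b_S$, where $I$ instantiates $\Xi_S$ with~$\vec e$.
  The \emph{rank} $\rk(e)$ is defined inductively as the least natural number greater than the ranks of all constituents of~$e$.
\end{defi}

The rank is invariant under renaming. The definition does not guarantee that a raw expression has one.

\begin{lem}
  \label{lem:rank}
  All components of a judgement derivable in a well-formed context have a rank.
\end{lem}

\begin{proof}
  We show by induction on derivations that, if the types in~$\Gamma$ have ranks, then so do the components of every judgement and boundary derivable in~$\Gamma$.
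  The lemma follows by induction on the length of the context.

  The variable rule is covered by the assumption.
  In the abstraction rules, the first premise shows that the extended context satisfies the assumption again.
  In the other structural rules each component of the conclusion is a component of a premise.
  The same is true of a specific equality rule, thanks to its boundary premise.
  In a symbol rule, and in a congruence rule, the only components of the conclusion that need not occur in a premise have the form $S(\vec e)$, and all their constituents are components of premises.
\end{proof}

\section{Completing a type theory}
\label{sec:completion}

We give ``can be made complete'' a liberal meaning, so that the necessity of our conditions does not depend on a particular construction.

\begin{defi}
  An \emph{encoding} of $T$ in a standard type theory~$U$ computably assigns a well-formed context $\Gamma^*$ to each well-formed context~$\Gamma$, and an equation~$Q^*$ to each equation~$Q$, independently of any context.
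  If $Q$ is well formed in~$\Gamma$, then $Q^*$ must be well formed in~$\Gamma^*$, and $\Gamma \vdash Q$ must be equivalent to $\Gamma^* \vdash Q^*$.

  A checker over~$U$ is \emph{complete for~$T$} if it accepts $Q^*$ in~$\Gamma^*$ whenever $\Gamma$ is well formed and $\Gamma \vdash Q$.
  It \emph{decides~$T$} if it is complete and finite, and the search for~$Q^*$ terminates for every well-formed~$Q$.
\end{defi}

\begin{thm}
  \label{thm:main}
  Let $T$ be a finite standard type theory.
  \begin{enumerate}
  \item Some checker is complete for~$T$, along some encoding, if and only if $T$ satisfies strengthening.
  \item Some checker decides~$T$, along some encoding, if and only if $T$ satisfies strengthening and is decidable.
  \end{enumerate}
  When the conditions hold, the target theory and the checker can be taken finite, with no computation rules.
  The encoding can be taken to leave expressions unchanged, to preserve and reflect all judgements, and to add no inhabitants to the types of~$T$.
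\end{thm}

We construct the target theory~$T^+$ and its checker in Sections~\ref{sec:framework}--\ref{sec:machine}, prove conservativity in Section~\ref{sec:conservativity}, and finish in Section~\ref{sec:completeness}.

\subsection{The encoding}
\label{sec:framework}

The rules of~$T$ may quantify over all types, and must be kept away from the auxiliary ones.
We therefore present~$T$ as one does in a logical framework~\cite{HHP}.
The theory~$T^\flat$ has a type~$\ty$, a type $\tm(A)$ for $A : \ty$, and all symbols of~$T$, now regarded as term symbols.
Expressions are translated to themselves, and the four judgement forms to
\[
  A : \ty, \qquad t : \tm(A), \qquad A \equiv B : \ty, \qquad s \equiv t : \tm(A).
\]
Boundaries are translated likewise, and $x \of A$ becomes $x \of \tm(A)$ in contexts and abstractions.
The remaining rules of~$T^\flat$ are the translations of the rules of~$T$.

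\begin{lem}
  \label{lem:flat}
  The translation preserves derivability of judgements and boundaries, in all metavariable contexts. In particular, $T^\flat$ is standard.
\end{lem}

\begin{proof}
  We use induction on derivations, and prove at the same time that $T^\flat$ derives $A : \ty$ and $B : \ty$ whenever $T$ derives $A \equiv B$.
  The additional claim is clear for reflexivity, symmetry and transitivity.
  For a specific rule or a metavariable rule it follows from the boundary premise.
  For a congruence rule it follows by applying the symbol or metavariable rule to each of the two lists of arguments.
  Given the additional claim, congruence for~$\tm$ yields $\tm(A) \equiv \tm(B)$.
  This is what the conversion and congruence rules need, and every other rule translates directly.
\end{proof}

\subsection{Extensionality rules as clauses}
\label{sec:clauses}

We obtain $T^+$ from $T^\flat$ by adding the following symbols, and the equality rules given below:
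\begin{itemize}
\item a type $\data$, and finitely many \emph{constructors}, whose arguments and results have type~$\data$;
\item the \emph{items} $\itm{A} : \data$ and $\itm{A, t} : \data$, for $A : \ty$ and $t : \tm(A)$;
\item a type $\goal(d)$ and two terms $\sym{0}(d), \sym{1}(d) : \goal(d)$, for $d : \data$.
\end{itemize}
The \emph{subject} of $\itm{A}$ is~$A$. The subject of $\itm{A,t}$ is~$t$, and $A$ is its \emph{annotation}.
The constructors are those named in this subsection and the next.
They include $\sym{zero}$ and $\sym{succ}$ for numerals, and $\nil$, $z \cons k$ and $\sigma \cdot z$ for lists that grow on the left and on the right.

Write $\ok d$ for the equation $\sym{0}(d) \equiv \sym{1}(d) : \goal(d)$.
Given a pattern~$p$ and equational premises~$\Phi$, the \emph{clause} $p \Leftarrow \Phi$ is the rule
\[
  \Xi,\ s \of (\Box : \goal(p)),\ t \of (\Box : \goal(p)),\ \Phi
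  \Longrightarrow s \equiv t : \goal(p),
\]
where $\Xi$ declares the metavariables of~$p$.
They have type $\data$ unless they occur inside an item.

Each symbol~$S$ of~$T$ has a \emph{generic item}~$X_S$.
For a type symbol it is $\itm{S(\widehat{M})}$, declared by~$\Xi_S^\flat$.
For a term symbol with result type~$B$ it is $\itm{A, S(\widehat{M})}$, declared by $\Xi_S^\flat$, a premise $A : \ty$, and the \emph{conversion premise}
\[
  B \equiv A : \ty,
\]
without which the linear pattern would be ill typed.
Number the object premises of~$S$ as $M_1, \ldots, M_r$.
If $M_i$ has boundary $\{x_1 \of A_1\} \cdots \{x_m \of A_m\}\, b$, put
\[
  \beta_i = \{x_1 \of \tm(A_1)\} \cdots \{x_m \of \tm(A_m)\},
  \qquad
  V_i = \itm{A_1, x_1}, \ldots, \itm{A_m, x_m},
\]
and let $Y_i$ be $\itm{M_i(\vec x)}$ if $b$ is $\isType{\Box}$, and $\itm{C, M_i(\vec x)}$ if $b$ is $\Box : C$.
Bound variables of different premises are kept distinct.
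The sequence $V_i$ is spliced into lists one item at a time.

The first group of clauses walks through a stack of items. It collects some of them in a list~$\sigma$ and counts its steps:
\begin{align*}
  \walk(X_S \cons k, \sigma, n, g) &\Leftarrow
    \beta_1 \cdots \beta_r\; \ok \walk(k', \sigma, \sym{succ}(n), g) \tag{W1}\\
  &\qquad\text{where } k' = V_1 \cons Y_1 \cons \cdots \cons V_r \cons Y_r \cons k \\
  \walk(\itm{A,u} \cons k, \sigma, n, g) &\Leftarrow
    \ok \walk(k, \sigma \cdot \itm{A,u}, \sym{succ}(n), g) \tag{W2}\\
  \walk(z \cons k, \sigma, n, g) &\Leftarrow
    \ok \walk(k, \sigma, \sym{succ}(n), g) \tag{W3}\\
  \walk(\nil, \sigma, n, g) &\Leftarrow
    \ok \run(\sym{init}(n), \sigma, g) \tag{W4}
\end{align*}
The second runs a machine, described in Section~\ref{sec:machine}, which proposes the code of a derivable equation. There is one clause (R1) for each transition $p \mapsto q$ of the machine:
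\begin{align*}
  \run(p, \sigma, g) &\Leftarrow \ok \run(q, \sigma, g) \tag{R1}\\
  \run(\sym{out}(\gamma, c, c'), \sigma, \sym{pair}(z, z')) &\Leftarrow
    \ok \ctx(\gamma, \sigma), \tag{R2}\\
  &\qquad \ok \match(c, \sigma, z),\ \ok \match(c', \sigma, z')
\end{align*}
The third verifies that the equation at hand is an instance of the proposed one:
\begin{align*}
  \ctx(\nil, \nil) &\Leftarrow \tag{C1}\\
  \ctx(\gamma \cdot c, \sigma \cdot \itm{A,u}) &\Leftarrow
    \ok \ctx(\gamma, \sigma),\ \ok \match(c, \sigma, \itm{A}) \tag{C2}\\
  \match(\sym{here}, \sigma \cdot y, z) &\Leftarrow y \equiv z : \data \tag{M1}\\
  \match(\sym{there}(c), \sigma \cdot y, z) &\Leftarrow \ok \match(c, \sigma, z) \tag{M2}\\
  \match(\code{S}(c_1, \ldots, c_r), \sigma, X_S) &\Leftarrow
    \bigl(\beta_i\; \ok \match(c_i, \sigma \cdot V_i, Y_i)\bigr)_{i = 1, \ldots, r} \tag{M3}
\end{align*}
There is a constructor $\code{S}$, a clause (W1) and a clause (M3) for every symbol~$S$ of~$T$.
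Note that the walk never leaves the abstractions it enters.
The verification, by contrast, opens each abstraction afresh, after $\sigma$ has been fixed.
This is what prevents a bound variable from being mistaken for a free one.

Two \emph{entry rules} start the process.
For $s, t : \ty$, the first one concludes $s \equiv t : \ty$ from
\[
  \ok \walk(\itm{s} \cons \itm{t} \cons \nil,\ \nil,\ \sym{zero},\ \sym{pair}(\itm{s}, \itm{t})).
\]
For $A : \ty$ and $s, t : \tm(A)$, the second one concludes $s \equiv t : \tm(A)$ from
\[
  \ok \walk(\itm{A} \cons \itm{A,s} \cons \itm{A,t} \cons \nil,\ \nil,\ \sym{zero},\ \sym{pair}(\itm{A,s}, \itm{A,t})).
\]

The clauses and the entry rules are postulated in~$T^+$.
Their premises and boundaries are well formed by Lemma~\ref{lem:flat} and the conversion premises, so $T^+$ is a finite standard type theory.
Their patterns are linear and first-order, and contain each object metavariable at its declared boundary.
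Hence they are extensionality rules.

\begin{defi}
  The checker $K_T$ has the clauses and the entry rules as its extensionality rules, and has no computation rules.
  The principal arguments are those of $\goal$, of the constructors and of $\itm{-}$, and the second argument of $\itm{-,-}$.
\end{defi}

Normalization in~$K_T$ is the identity.
The equation $\ok d$ is accepted exactly when some clause matches~$d$ and all its equational premises are accepted, because $\sym{0}(d) \cmpN \sym{1}(d)$ fails.

\subsection{Canonical contexts and the machine}
\label{sec:machine}

Let $Q$ be any equation of~$T$, well formed or not.
Its \emph{canonical walk} starts as the entry rule prescribes, and is a purely syntactic process in which no premises are checked.
It uses (W1) when the subject on top of the stack is an application, (W2) when it is a variable that is not yet a subject in~$\sigma$, and (W3) otherwise.
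Each of (W1)--(W3) decreases the \emph{weight} of the stack, by which we mean the total number of symbols, variable occurrences and abstractions in its subjects.
So the walk ends, with a count~$n_Q$ and a list
\[
  \sigma_Q = \nil \cdot \itm{E_1, a_1} \cdots \itm{E_m, a_m}.
\]
The count is at least the \emph{size} of~$Q$, the number of occurrences of symbols and variables in it.
We call $\Gamma_Q = (a_1 \of E_1, \ldots, a_m \of E_m)$ the \emph{canonical context} of~$Q$.

\begin{exa}
  Suppose $S$ has the single premise $\{x \of D\}\; \Box : P(x)$ and result type~$D$, and $c : D$ is a constant.
  The canonical context of $S(\{x\}\, y) \equiv c : D$ is $(a \of D,\ y \of P(a))$.
  The declared type of~$y$ cannot be read off the equation, and its replacement depends on a variable~$a$ that the original context did not have.
\end{exa}

\begin{lem}
  \label{lem:scoped}
  The variables $a_1, \ldots, a_m$ are distinct and include the free variables of~$Q$. The free variables of~$E_j$ are among $a_1, \ldots, a_{j-1}$.
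\end{lem}

\begin{proof}
  Distinctness holds by construction.
  Call an item \emph{ready} if it has no annotation, or all free variables of its annotation have been collected.
  We claim that processing a ready item collects only ready items, and that afterwards all free variables of its subject have been collected.
  This is clear for a variable.
  For $S(\vec e)$, the annotation of an item in $V_i$ or of~$Y_i$ mentions only free variables of earlier arguments and earlier variables of~$V_i$.
  So, by induction on weight, each of these items is ready when its turn comes.
  The initial items are ready when their turn comes too, since $\itm{A}$ is processed first.
\end{proof}

The \emph{code} $\code{e}$ of an expression, relative to a list of variables, uses de Bruijn indices.
The last variable has code $\sym{here}$, the one before it $\sym{there}(\sym{here})$, and so on.
The code of $S(\vec e)$ is $\code{S}(c_1, \ldots, c_r)$, where $c_i$ is the code of the body of the $i$-th object argument, relative to the list extended with its bound variables.
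For contexts, the empty one has code $\nil$ and $\code{\Gamma, a \of A} = \code{\Gamma} \cdot \code{A}$.

Say that an equation $Q$ with sides $e$ and~$e'$ is \emph{certified} if $\Gamma_Q$ is well formed and $\Gamma_Q \vdash Q$.
Its \emph{certificate} is then $\sym{out}(\code{\Gamma_Q}, \code{e}, \code{e'})$, with codes relative to~$\Gamma_Q$.
A \emph{machine} is a finite set of transitions $p \mapsto q$, which rewrite closed constructor terms at the root.
Here $p$ is a linear pattern made of constructors and metavariables, and $q$ is made of constructors and metavariables of~$p$.

\begin{lem}
  \label{lem:machine}
  There is a machine such that, for each numeral~$n$, the terms headed by $\sym{out}$ that are reachable from $\sym{init}(n)$ are exactly the certificates of the certified equations of size at most~$n$.
  If $T$ is decidable, the machine can be chosen to have no infinite run from any such $\sym{init}(n)$.
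\end{lem}

\begin{proof}
  Since $T$ is finite, there are finitely many equations of size at most~$n$ up to renaming, and certificates are invariant under renaming.
  A non-deterministic Turing machine picks one of them, computes its canonical context, searches for derivations showing that it is certified, and prints the three codes in postfix notation.
  If $T$ is decidable, we use Lemma~\ref{lem:reduce}(2) in place of the search, and all runs halt.

  Represent a configuration by a binary constructor for the state, applied to two lists for the halves of the tape.
  Copying the numeral to the tape and performing a step are then linear transitions.
  So is parsing the output with a stack, by transitions
  \[
    \sym{parse}(\underline{f} \cons w,\ x_j \cons \cdots \cons x_1 \cons k) \mapsto \sym{parse}(w,\ f(x_1, \ldots, x_j) \cons k),
  \]
  where $\underline{f}$ is the tape letter for the $j$-ary constructor~$f$.
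  A final transition applies $\sym{out}$ to the three results.
\end{proof}

We fix such a machine, which completes the definition of $T^+$ and~$K_T$.

\subsection{Conservativity}
\label{sec:conservativity}

The soundness theorem of~\cite{BPK} shows that $K_T$ accepts only equations derivable in~$T^+$.
We must still show that $T^+$ says nothing new about~$T$.
Its derivations may use the clauses in any order and modulo all equations of~$T$, so we give each goal a meaning that is invariant under those equations.

\begin{thm}[Conservativity]
  \label{thm:conservative}
  Let $T$ satisfy strengthening and let $\Gamma$ be well formed in~$T$.
  Then $T^+$ derives $\Gamma^\flat \vdash \JJ^\flat$ if, and only if, $T$ derives $\Gamma \vdash \JJ$.
  Moreover, every term of type $\ty$ or $\tm(A)$ that $T^+$ derives in~$\Gamma^\flat$ is an expression of~$T$.
\end{thm}

We prepare the proof with some definitions, in which $\vdash$ refers to~$T$ and all contexts are well formed.
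Let $\approx_\Gamma$ be the least relation on data which is preserved by the constructors and satisfies
\begin{align*}
  \itm{A} &\approx_\Gamma \itm{A'} &&\text{if $\Gamma \vdash A \equiv A'$,}\\
  \itm{A,t} &\approx_\Gamma \itm{A',t'} &&\text{if $\Gamma \vdash A \equiv A'$ and $\Gamma \vdash t \equiv t' : A$.}
\end{align*}
It is symmetric and transitive. We say that $d$ is \emph{proper} over~$\Gamma$ if $d \approx_\Gamma d$.

An \emph{environment} over~$\Gamma$ for a context $\Gamma_0 = (a_1 \of A_1, \ldots, a_m \of A_m)$ is a proper list $\sigma = \nil \cdot \itm{B_1, t_1} \cdots \itm{B_m, t_m}$ with $\Gamma \vdash B_j \equiv A_j[\vec t/\vec a]$ for all~$j$.
It determines a well-typed substitution, whose action we write as $e[\sigma]$.
For a type or term~$e$ derivable in~$\Gamma_0$, let $\itemof(e)$ be $\itm{e}$ or $\itm{\tau(e), e}$, respectively.

For proper~$d$ we define $\Gamma \models d$ as follows, and take it to be false in all other cases.
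\begin{itemize}
\item $\Gamma \models \walk(k, \sigma, n, g)$ means: if $n$ is a numeral and $g = \sym{pair}(z, z')$, then $z \approx_\Gamma z'$.
\item $\Gamma \models \run(m, \sigma, g)$ means: if $m$ is reachable from $\sym{init}(n)$ for a numeral~$n$, and $g = \sym{pair}(z, z')$, then $z \approx_\Gamma z'$.
\item $\Gamma \models \ctx(\gamma, \sigma)$ means: $\sigma$ is an environment for every well-formed context with code~$\gamma$.
\item $\Gamma \models \match(c, \sigma, z)$ means: $z \approx_\Gamma \itemof(e)[\sigma]$ whenever $\sigma$ is an environment for a well-formed~$\Gamma_0$, and $e$ is a type or term derivable in~$\Gamma_0$ with code~$c$.
\end{itemize}
By (F1), if $\sigma$ is an environment for $\Gamma_0$ and $\sigma \approx_\Gamma \sigma'$, then so is~$\sigma'$, and $\itemof(e)[\sigma] \approx_\Gamma \itemof(e)[\sigma']$.
Numerals, codes and reachable terms contain no items.
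Therefore $\Gamma \models d$ is invariant under~$\approx_\Gamma$.

The equations of~$T^+$ that are \emph{valid} over~$\Gamma$ are $\ty \equiv \ty$, $\data \equiv \data$, and the following, where $i, j \in \{\sym{0}, \sym{1}\}$:
\begin{align*}
  \tm(A) &\equiv \tm(B) \ \text{ and }\ A \equiv B : \ty &&\text{if $\Gamma \vdash A \equiv B$,}\\
  \goal(d) &\equiv \goal(d') \ \text{ and }\ d \equiv d' : \data &&\text{if $d \approx_\Gamma d'$,}\\
  s &\equiv t : \tm(A) &&\text{if $\Gamma \vdash s \equiv t : A$,}\\
  i(d_1) &\equiv j(d_2) : \goal(d) &&\text{if $d_1 \approx_\Gamma d \approx_\Gamma d_2$, and $i = j$ or $\Gamma \models d$.}
\end{align*}
An object judgement is valid if the corresponding reflexivity equation is.
An abstraction $\{x \of \tm(A)\}\,\JJ$ is valid over~$\Gamma$ if $\Gamma \vdash \isType{A}$ and $\JJ[a/x]$ is valid over $\Gamma, a \of A$ for a fresh~$a$.

\begin{proof}[Proof of Theorem~\ref{thm:conservative}]
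  One direction is Lemma~\ref{lem:flat}.
  The rest follows from this claim: if $T^+$ derives a judgement in~$\Gamma^\flat$, and all its abstractions are over types of the form $\tm(A)$, then it is valid over~$\Gamma$.
  We proceed by induction on the derivation.
  The premises of the rules of~$T^+$ abstract only over such types, so the induction hypothesis applies to them. We have no need for the boundary premises.

  The variable and abstraction rules preserve validity by definition.
  So do the equality and conversion rules, because validity of equations is symmetric, transitive, and invariant under valid equality of types.
  For a translated rule of~$T$, or its congruence rule, validity of the premises says that the arguments are expressions of~$T$ and that the original premises are derivable in~$T$. We conclude by (F2).
  The symbol and congruence rules for the new symbols are immediate from the definitions.
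  For an entry rule, validity of the premise says that the two items in the pair are related by~$\approx_\Gamma$, which gives the conclusion.

  It remains to consider an instance of a clause with head~$p$, by an instantiation~$I$ with valid premises.
  The premises for $s$ and~$t$ show that $I_* p$ is proper, and that it suffices to prove $\Gamma \models I_* p$.
  We omit~$I_*$ where no confusion can arise.
  The clauses (W2), (W3), (W4), (R1) and (C1) are immediate.

  \smallskip\noindent\textit{Case} (W1):
  If $n$ is a numeral and $g = \sym{pair}(z, z')$, the premise gives $z \approx_{\Gamma, \Delta} z'$, where $\Delta$ declares the variables abstracted by $\beta_1 \cdots \beta_r$.
  They do not occur in~$g$, so $z \approx_\Gamma z'$ by strengthening.

  \smallskip\noindent\textit{Case} (R2):
  If $\sym{out}(\gamma, c, c')$ is reachable, it is the certificate of a certified equation~$Q$, say with sides $e$ and~$e'$.
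  Then $\itemof(e) \approx_{\Gamma_Q} \itemof(e')$ by (F3) and (F4).
  By the first premise $\sigma$ is an environment for~$\Gamma_Q$. The other two premises and (F1) give
  \[
    z \approx_\Gamma \itemof(e)[\sigma] \approx_\Gamma \itemof(e')[\sigma] \approx_\Gamma z'.
  \]

  \smallskip\noindent\textit{Case} (C2):
  Let $\Gamma_0, a \of E$ be well formed with code $\gamma \cdot c$.
  The first premise makes $\sigma$ an environment for~$\Gamma_0$, and the second one then gives $\Gamma \vdash A \equiv E[\sigma]$, as required.

  \smallskip\noindent\textit{Cases} (M1) \textit{and} (M2):
  Let $\sigma \cdot y$ be an environment for $\Gamma_0, a \of E$.
  The expression with code $\sym{here}$ is~$a$, and $\itemof(a)[\sigma \cdot y] \approx_\Gamma y \approx_\Gamma z$.
  An expression with code $\sym{there}(c)$ is the variable of~$\Gamma_0$ with code~$c$, to which the premise of (M2) applies.

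  \smallskip\noindent\textit{Case} (M3):
  Let $\sigma$ be an environment for~$\Gamma_0$, and let $e = S(\vec e)$ be derivable in~$\Gamma_0$ with the given code.
  By (F4) its arguments form a derivable instantiation $L$ of~$\Xi_S$ over~$\Gamma_0$.
  Substituting~$\sigma$ gives a derivable instantiation~$J$ over~$\Gamma$.
  The restriction of $I$ to~$\Xi_S$ is derivable over~$\Gamma$ because the premises are valid.
  We show that $I$ and~$J$ are judgementally equal at $M_1, \ldots, M_r$, in this order.

  Suppose this is known before~$M_i$, whose boundary is $\BB = \{\vec x \of \vec A\}\, b$.
  Let $\Delta_I = (\vec x \of I_* \vec A)$ and $\Delta_L = (\vec x \of L_* \vec A)$, with $\vec x$ fresh.
  By (F2), the context $\Gamma, \Delta_I$ derives $I_* A_j \equiv J_* A_j$, and $J_* A_j = (L_* A_j)[\sigma]$.
  Hence $\sigma' = \sigma \cdot I_* V_i$ is an environment for $\Gamma_0, \Delta_L$ over $\Gamma, \Delta_I$.
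  The body $e'$ of~$L(M_i)$ is derivable in $\Gamma_0, \Delta_L$ and has code~$c_i$.
  So the $i$-th premise of the clause gives $I_* Y_i \approx_{\Gamma, \Delta_I} \itemof(e')[\sigma']$.
  The subjects of these two items are the bodies of $I(M_i)$ and $J(M_i)$.
  By abstraction, $I(M_i)$ and $J(M_i)$ are equal at~$I_* \BB$.

  Now (F2) gives $I_* S(\widehat{M}) \equiv e[\sigma]$.
  If $S$ is a term symbol with result type~$B$, this equation holds at~$I_* B$, and the conversion premise and (F2) give $I(A) \equiv I_* B \equiv J_* B = \tau(e)[\sigma]$.
  In either case $I_* X_S \approx_\Gamma \itemof(e)[\sigma]$.
\end{proof}

\subsection{Completeness and termination}
\label{sec:completeness}

From now on we do not distinguish an equation of~$T$ from its translation.
While $K_T$ works on such an equation, it poses further ones at types $\ty$ and $\tm(A)$, which invoke the entry rules again.
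We call them \emph{side equations}. They arise in two ways:
\begin{itemize}
\item Matching $X_S$ in (W1) or (M3) poses the equational premises of~$S$, and the conversion premise.
\item Comparing $\itm{A,u}$ with $\itm{A',v}$ in (M1) poses $A \equiv A'$ and then checks $u \cmpN v$. If $u$ and $v$ are applications of the same symbol, this poses equations between their arguments.
\end{itemize}
Only items of the form $\itm{A,u}$ enter~$\sigma$, so any other use of (M1) fails at once.

Define the \emph{level} of $\itm{A}$ to be $2\,\rk(A)$, and that of $\itm{A,t}$ to be $2\max(\rk(A), \rk(t)) + 1$.
The level of an equation is the larger of the levels of the two items that its entry rule pairs up.
Every well-formed equation has a level, by Lemma~\ref{lem:rank}.

\begin{lem}
  \label{lem:level}
  In the goals generated by the entry rule and the clauses from an equation of level~$\ell$, all items have level at most~$\ell$. All side equations have level below~$\ell$.
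\end{lem}

\begin{proof}
  The initial items have level at most~$\ell$.
  Clause (C2) passes from $\itm{A,u}$ to~$\itm{A}$, which lowers the level.
  Suppose an item of level at most~$\ell$ has subject $e = S(\vec e)$.
  An item or an equation made of constituents of~$e$ has level at most $2(\rk(e) - 1) + 1 < \ell$.
  This covers the instances of $V_i$ and~$Y_i$ and the equational premises of~$S$.
  The same bound covers the equations between arguments in (M1), which are made of constituents of $u$ and~$v$.

  The conversion premise for $\itm{A,e}$ is the type equation $\tau(e) \equiv A$.
  Its level is at most $2\max(\rk(A), \rk(e))$, which is less than the level of the item.
  Likewise, the level of $A \equiv A'$ in (M1) is less than the larger of the levels of $\itm{A,u}$ and $\itm{A',v}$.
\end{proof}

\begin{thm}[Completeness]
  \label{thm:complete}
  If $T$ satisfies strengthening, $\Gamma$ is well formed and $\Gamma \vdash Q$, then $K_T$ accepts~$Q$.
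\end{thm}

\begin{proof}
  We use induction on the level of~$Q$, for all $\Gamma$ at once.
  By Lemma~\ref{lem:level}, we may assume that a side equation is accepted whenever it is derivable in a well-formed context.

  Apply the entry rule and follow the canonical walk.
  The initial items are proper by (F3).
  If a proper item matches~$X_S$, then by (F4) the equational premises of~$S$ and the conversion premise are derivable, and so they are accepted.
  By (F4) and weakening, the context remains well formed when the abstractions are opened, and the new items are proper.
  The walk therefore arrives at (W4) in a well-formed context $\Gamma, \Delta$ over which $\sigma_Q$ is proper.

  By Lemma~\ref{lem:scoped} we may apply Lemma~\ref{lem:reorder} to $\Gamma, \Delta$. It shows that $Q$ is certified.
  Since $n_Q$ is at least the size of~$Q$, clauses (W4) and (R1) lead to the certificate of~$Q$.
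  It remains to check the premises of (R2).

  Consider a goal $\match(\code{e}, \sigma, z)$ arising from them, in which $\sigma$ is a proper list whose subjects are distinct variables, $z$ is a proper item with subject~$e$, and the code is relative to the subjects of~$\sigma$.
  We show by induction on~$e$ that it is accepted.
  If $z = \itm{E, a}$ for a variable~$a$, then (M2) and (M1) lead to the comparison of an entry $\itm{E', a}$ of~$\sigma$ with~$z$.
  The side equation $E' \equiv E$ is derivable by (F4), and $a \cmpN a$ holds.
  If $e$ is an application we use (M3).
  Its side equations are accepted as they were in the walk, and its other premises by the induction hypothesis.

  The two $\match$ premises of (R2) have this form.
  So do the goals to which (C1) and (C2) reduce $\ctx(\code{\Gamma_Q}, \sigma_Q)$, by Lemma~\ref{lem:scoped} and (F3).
\end{proof}

\begin{thm}[Termination]
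  \label{thm:terminate}
  If $T$ is decidable, the search for any well-formed equation of~$T$ terminates.
\end{thm}

\begin{proof}
  We show by induction on~$\ell$ that the search tree of every equation of level~$\ell$, well formed or not, is finite.
  The tree is finitely branching, so it is enough to exclude infinite branches.
  By Lemma~\ref{lem:level} and the induction hypothesis, such a branch would meet no side equation, and so would consist of clause applications after the entry rule.
  But (W1)--(W3) decrease the weight of the stack, the machine has no infinite run from $\sym{init}(n)$, and after (R2) the clauses pass to ever smaller codes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $T$ satisfies strengthening, then $(-)^\flat$ is an encoding in~$T^+$ with the stated properties, by Lemma~\ref{lem:flat} and Theorem~\ref{thm:conservative}.
  The checker $K_T$ is complete for~$T$ by Theorem~\ref{thm:complete}.
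  If $T$ is also decidable, then $K_T$ decides it by Theorem~\ref{thm:terminate}.

  Conversely, suppose a checker is complete for~$T$ along an encoding.
  We verify the hypothesis of Lemma~\ref{lem:reduce}(1).
  Let $Q$ be well formed in~$\Gamma$ and derivable in~$\Gamma'$.
  Then $Q^*$ is accepted in~$\Gamma'^*$.
  The algorithm consults the context only to choose fresh variables, so after renaming these we see that $Q^*$ is accepted in~$\Gamma^*$ too.
  It is well formed there, hence derivable by soundness, and so $\Gamma \vdash Q$.
  Thus $T$ satisfies strengthening.
  If the checker decides~$T$, then running the search on~$Q^*$ is a decision procedure for~$T$.
\end{proof}

\section{Limits of the algorithm}
\label{sec:limits}

We now return to the terms laid down in the introduction.
A position in an expression is \emph{principal} if the path to it goes through principal arguments only.
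An expression is \emph{normal} if no computation rule matches at a principal position, including the root.
A type is \emph{inert} if it is normal and no extensionality rule matches it.
The following hold for every checker, by inspection of the clauses.
\begin{itemize}
\item[(N1)] Results of normalization are normal, and a normal expression normalizes only to itself.
\item[(N2)] Substituting variables for variables does not affect whether a pattern matches, because patterns are linear. Hence it does not affect being normal or inert.
\item[(N3)] Expressions related by $\cmpN$ have the same symbols and the same free variables at principal positions.
\end{itemize}

\subsection{Auxiliary symbols and backtracking}

In the \emph{committed} reading of a checker the rules are ordered, the first one whose pattern matches is used, and any failure of a premise is final.

\begin{prop}
  Let $T$ be the theory of one type~$D$ with a commutative operation~$+$, which is decidable and satisfies strengthening.
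  \begin{enumerate}
  \item No checker over $T$ itself accepts $x + y \equiv y + x : D$.
  \item No committed checker over a conservative extension of $T$ or of $T^\flat$ accepts both $x + y \equiv x + y$ and $x + y \equiv y + x$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Suppose the equation is accepted. Then $D$, being the only type, is normal.
  If an extensionality rule matches~$D$, then every comparison of terms uses (A3a).
  A topmost such use has only premises $D \equiv D$, so its rule derives $x \equiv y$, which is impossible.
  Hence $D$ is inert and $x + y$ has a normal form.
  By soundness this is $x + y$ or $y + x$, and by (N2) both are normal.
  So $x + y \cmpN y + x$ by (N1), which requires $x$ and $y$ to be accepted as equal, again contradicting soundness.

  (2) Run the checker on $x_1 + x_2 \equiv x_3 + x_4$, recording each comparison of two variables by~$\cmpN$ and pretending that it succeeds.
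  By (N2), a successful run on an instance obtained by substituting variables is the image of this run.
  So every recorded pair is identified by both substitutions $(x,y,x,y)$ and $(x,y,y,x)$.
  No two distinct variables are, hence $x_1 + x_2 \equiv x_3 + x_4$ is accepted.
  This contradicts soundness and conservativity.
\end{proof}

\subsection{Completeness for all judgements}

One would like the checker to be complete for the whole extended theory, auxiliary symbols included.
Call a checker over~$U$ \emph{total} if it accepts every equation that $U$ derives in a well-formed context.
Call it \emph{regular} if the symbols in its extensionality patterns occur only at principal positions, so that these patterns inspect only normalized arguments.
The checker $K_T$ is regular, and so is any checker whose extensionality rules are among the examples in~\cite{BPK}.

\begin{thm}
  \label{thm:taylor}
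  Let $U$ be a standard type theory with a total regular checker, neither necessarily finite.
  Let $D$ be a closed type such that $x \of D, y \of D \nvdash x \equiv y : D$.
  Let $x_1 \of D, \ldots, x_n \of D \vdash f : D$ be a term with $f(x, \ldots, x) \equiv x$.
  Then there is an index~$i$ such that, for all $\vec u, \vec v \in \{x, y\}^n$,
  \[
    x \of D, y \of D \vdash f(\vec u) \equiv f(\vec v) : D
    \qquad\text{implies}\qquad
    u_i = v_i.
  \]
\end{thm}

In the language of universal algebra, $D$ has no Taylor operation~\cite{Taylor}.

\begin{proof}
  Totality, applied to reflexivity, shows that every type and every term of an inert type has a normal form.
  Together with (N1) it also gives:
  \begin{itemize}
  \item[(N4)] Equal normal types are related by $\cmpN$, and so are equal normal terms of an inert type.
  \end{itemize}

  Consider a derivation accepting $x \equiv x : D$. We claim that it has a leaf $x \cmpN x$.
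  Indeed, by (N2) and induction, a derivation without such a leaf lifts to any goal which becomes its conclusion under the substitution $y \mapsto x$.
  Then $x \equiv y : D$ would be accepted, contrary to soundness.

  Follow the $\cmpN$-steps from this leaf back to the use of (A2) or (A3b) that started them.
  We obtain a well-formed context $x \of D, \Delta$ and in it a normal expression~$O$ which has $x$ at a principal position~$\pi$.
  Either $O$ is a type, or it is a term of an inert type~$Z$.
  We treat the second case. The first is the same with all mention of~$Z$ removed.
  We use without comment that substituting equal terms for~$x$ in~$\Delta$ gives contexts with the same derivable judgements, by (F1) and Lemma~\ref{lem:change}.

  In the context $\vec x \of D, \Delta[f/x]$ let $Z'(\vec x)$ be a normal form of $Z[f/x]$.
  Since $f(x, \ldots, x) \equiv x$, the normal types $Z$ and $Z'(x, \ldots, x)$ are equal.
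  By (N4) and (N3) they agree at principal positions, so by regularity $Z'(x, \ldots, x)$ is inert.
  By (N2), so are $Z'(\vec x)$ and all $Z'(\vec u)$.
  Hence $O[f/x]$, which has type $Z'(\vec x)$, has a normal form~$N(\vec x)$.
  The normal terms $O$ and $N(x, \ldots, x)$ are equal at~$Z$, so the latter has $x$ at position~$\pi$.
  Therefore $N(\vec x)$ has some~$x_i$ there.

  Now suppose $f(\vec u) \equiv f(\vec v)$. In the context $x \of D, y \of D, \Delta[f(\vec u)/x]$ we have
  \[
    N(\vec u) \equiv O[f(\vec u)/x] \equiv O[f(\vec v)/x] \equiv N(\vec v) : Z'(\vec u).
  \]
  The outer terms are normal and the type is inert.
  By (N4) and (N3) they have the same variable at~$\pi$, that is, $u_i = v_i$.
\end{proof}

\begin{cor}
  \label{cor:no-total}
  Suppose a closed type~$D$ carries a commutative idempotent operation, or a group structure.
  Then no standard extension of the theory in which two variables of type~$D$ remain distinct has a total regular checker.
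\end{cor}

\begin{proof}
  The identity $f(x,y) \equiv f(y,x)$ excludes both indices.
  In a group, take $f = x_1 x_2^{-1} x_3$.
  Then $f(x,x,y) \equiv f(y,y,y)$ forces $i = 3$, while $f(y,x,x) \equiv f(y,y,y)$ forces $i = 1$.
\end{proof}

The same applies to extensions of~$T^\flat$, with $\tm(D)$ in place of~$D$.
Thus the linearization of rules by equational premises~\cite[\S3.1]{BPK}, which is harmless for derivability, is not harmless for completeness.

\section{Discussion}
\label{sec:discussion}

The theory $T^+$ and the complete checker are computed from the rules of~$T$ alone.
For the terminating checker one also supplies a decision procedure.
The equations of~$T^+$ are postulated, so a proof assistant would verify that they are well formed, while their conservativity rests on Theorem~\ref{thm:conservative}.

We have worked in the empty metavariable context.
The algorithm treats metavariables as symbols, so for a fixed metavariable context one applies Theorem~\ref{thm:main} to the theory extended with the corresponding symbols and equations.

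Theorem~\ref{thm:taylor} depends on a specific feature of the published clauses: an expression counts as normal only if no pattern \emph{matches} it, regardless of whether the equational premises hold.
If failing premises were allowed to leave an expression normal, (N2) would no longer be true.
We do not know which theories have total checkers for that variant.

\section{Examples}
\label{sec:examples}

\begin{exa}
  A finitely axiomatized single-sorted equational theory is a finite standard type theory with one type.
  It satisfies strengthening, because one side of an equation may be substituted for an unused variable.
  So the algorithm decides it, along our encoding, whenever its identities are decidable.
  This covers groups, lattices and commutative rings.
  With unary symbols it covers the monoids of Squier~\cite{Squier}, which have a decidable word problem but no finite convergent presentation.
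\end{exa}

\begin{exa}
  Consider the simply typed $\lambda$-calculus over a base type, with binary sums and their full $\eta$-rule.
  This rule is neither a computation rule nor an extensionality rule.
  Equality is decidable~\cite{Ghani}, and coincides with validity in the set-theoretic model over an infinite base set~\cite{DS}.
  All types of that model are non-empty, so strengthening holds.
  By Theorem~\ref{thm:main}, finitely many extensionality rules decide the theory.
\end{exa}

\begin{exa}
  Decidability and the existence of a complete checker are independent.
  The untyped $\lambda$-calculus, presented with a single type, is undecidable.
  It has a closed term and therefore satisfies strengthening, so it has a complete checker.
  The simply typed $\lambda$-calculus with sums and an extensional empty type is decidable~\cite{Scherer}.
  But an unused variable of the empty type makes all terms equal, so no checker is complete for it along any encoding.
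  Equality reflection is excluded for the same reason.
\end{exa}

\begin{exa}
  Corollary~\ref{cor:no-total} applies to a type of universe levels with a judgementally commutative and idempotent maximum.
  It also applies to booleans with the $\eta$-rule, since case analysis shows that $\sym{if}\ b\ \sym{then}\ c\ \sym{else}\ b$ is commutative and idempotent in $b$ and~$c$.
\end{exa}

\section{Related work}
\label{sec:related}

The algorithm, its syntactic criteria and its soundness are due to Bauer and Petković Komel~\cite{BPK}, and the underlying meta-theory to Haselwarter and Bauer~\cite{HB}.
Strengthening appears in~\cite[\S3.1]{BPK} as the reason for restricting patterns to first order.

Completeness of type-directed algorithms has been proved for individual theories by logical relations, for instance in~\cite{SH,AOV}.
Lennon-Bertrand~\cite{LB} isolates the injectivity and normalization properties that such proofs need for Martin-Löf type theory.
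Carneiro et al.~\cite{Carneiro} obtain injectivity in the presence of $\eta$-rules without normalization.
Results for classes of user-defined theories, such as~\cite{CTW,Felicissimo}, concern equality generated by confluent rewriting.
All of these justify natural algorithms, which ours does not attempt.
In exchange, Theorem~\ref{thm:main} puts no restriction on the equations, and its conditions are necessary.

Auxiliary symbols have a long history in first-order rewriting.
Bergstra and Tucker~\cite{BT} use them to specify computable algebras by finite convergent systems.
For decidable word problems they have been combined with two-level rewriting by G.~Bauer~\cite{GBauer}, with ordered rewriting by Dershowitz, Marcus and Tarlecki~\cite{DMT}, and with conditional string rewriting by Deiß~\cite{Deiss}.
Theorem~\ref{thm:main}(2) is a counterpart of these results for dependent types and binders.
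Strengthening, the canonical context and the recursion through conversions do not arise in the first-order setting.
Deiß obtains a system that is convergent on the whole extension, which Theorem~\ref{thm:taylor} shows has no analogue for regular checkers.

Our construction borrows three familiar ideas.
The theory $T^\flat$ is the usual presentation in a logical framework~\cite{HHP}.
Clauses whose premises introduce fresh variables are in the style of $\lambda$Prolog~\cite{MN}.
Proposing a code by untrusted means and then verifying that it denotes the goal is the method of proof by reflection~\cite{Boutin}.

\begin{thebibliography}{99}

\bibitem{AOV}
A.~Abel, J.~Öhman, and A.~Vezzosi.
Decidability of conversion for type theory in type theory.
\emph{Proc. ACM Program. Lang.}, 2(POPL), 2018.

\bibitem{BPK}
A.~Bauer and A.~Petković Komel.
An extensible equality checking algorithm for dependent type theories.
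\emph{Logical Methods in Computer Science}, 18(1):17, 2022.

\bibitem{GBauer}
G.~Bauer.
$n$-level rewriting systems.
\emph{Theoretical Computer Science}, 40:85--99, 1985.

\bibitem{BT}
J.~A. Bergstra and J.~V. Tucker.
Equational specifications, complete term rewriting systems, and computable and semicomputable algebras.
\emph{Journal of the ACM}, 42(6), 1995.

\bibitem{Boutin}
S.~Boutin.
Using reflection to build efficient and certified decision procedures.
In \emph{TACS}, 1997.

\bibitem{Carneiro}
M.~Carneiro, T.~Coquand, A.~Frabetti Mathieu, M.~Lennon-Bertrand, P.-A. Melliès, and S.~Weirich.
Definitional inversion, without normalisation.
arXiv:2607.13662, 2026.

\bibitem{CTW}
J.~Cockx, N.~Tabareau, and T.~Winterhalter.
The taming of the Rew: a type theory with computational assumptions.
\emph{Proc. ACM Program. Lang.}, 5(POPL), 2021.

\bibitem{Deiss}
T.~Deiß.
Conditional semi-Thue systems for presenting monoids.
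In \emph{STACS}, 1992.

\bibitem{DMT}
N.~Dershowitz, L.~Marcus, and A.~Tarlecki.
Existence, uniqueness, and construction of rewrite systems.
\emph{SIAM Journal on Computing}, 17(4), 1988.

\bibitem{DS}
D.~J. Dougherty and R.~Subrahmanyam.
Equality between functionals in the presence of coproducts.
\emph{Information and Computation}, 157, 2000.

\bibitem{Felicissimo}
T.~Felicissimo.
Generic bidirectional typing for dependent type theories.
In \emph{ESOP}, 2024.

\bibitem{Ghani}
N.~Ghani.
$\beta\eta$-equality for coproducts.
In \emph{TLCA}, 1995.

\bibitem{HHP}
R.~Harper, F.~Honsell, and G.~Plotkin.
A framework for defining logics.
\emph{Journal of the ACM}, 40(1), 1993.

\bibitem{HB}
P.~G. Haselwarter and A.~Bauer.
Finitary type theories with and without contexts.
\emph{Journal of Automated Reasoning}, 67, 2023.

\bibitem{LB}
M.~Lennon-Bertrand.
What does it take to certify a conversion checker?
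In \emph{FSCD}, 2025.

\bibitem{MN}
D.~Miller and G.~Nadathur.
\emph{Programming with Higher-Order Logic}.
Cambridge University Press, 2012.

\bibitem{Scherer}
G.~Scherer.
Deciding equivalence with sums and the empty type.
In \emph{POPL}, 2017.

\bibitem{Squier}
C.~C. Squier.
Word problems and a homological finiteness condition for monoids.
\emph{Journal of Pure and Applied Algebra}, 49, 1987.

\bibitem{SH}
C.~A. Stone and R.~Harper.
Extensional equivalence and singleton types.
\emph{ACM Transactions on Computational Logic}, 7(4), 2006.

\bibitem{Taylor}
W.~Taylor.
Varieties obeying homotopy laws.
\emph{Canadian Journal of Mathematics}, 29, 1977.

\end{thebibliography}

\end{document}
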